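\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CW}{\mathcal W}
\newcommand{\FS}{\mathfrak S}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Gor}{\mathrm{Gor}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\ko}{\mathrm{ko}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\HH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
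\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\title[Homotopical stabilisation of the Gorenstein locus]{Homotopical stabilisation of the Gorenstein locus\\ of the Hilbert scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert schemes, Gorenstein algebras, homological stability, K-theory}
\subjclass[2020]{Primary 14C05; Secondary 13H10, 55P47.}

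\begin{document}

\begin{abstract}
We show that, in degrees below $d$, the Gorenstein locus of the Hilbert scheme of $d$ points on $\BA^\infty$ has the homotopy type of $BU\times BU\langle4\rangle\times BU\langle8\rangle\times\cdots$, and we give a version for every smooth variety of large dimension. The stable rational cohomology is a polynomial ring on Chern characters of direct images of powers of the dualising sheaf. For each fixed $d$, we also compute the weight series of the Gorenstein locus and the entire rational cohomology ring of its oriented variant.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The oldest invariants of a finite flat cover $\pi\colon Z\to S$ of degree $d$ are the Chern classes of the vector bundle $\pi_*\mathcal O_Z$. A theorem of Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY} says that they generate all characteristic classes of such covers. Indeed, covers are classified by the Hilbert scheme $\Hilb_d(\BA^\infty)=\varinjlim\Hilb_d(\BA^n)$, which has the homotopy type of a Grassmannian, so that
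\begin{equation}\label{eq:all}
\HH^*(\Hilb_d(\BA^\infty),\BZ)\cong\BZ[c_1,\ldots,c_{d-1}].
\end{equation}
As $d\to\infty$ one obtains the space $BU$. Restricting the singularities of the fibres changes the answer completely: the locus of local complete intersections yields, after a plus construction, the infinite loop space of algebraic cobordism \cite{BEHKSY}. Between these two cases lies the \emph{Gorenstein locus}
\[
\Hilb_d^{\Gor}(\BA^n)\subset\Hilb_d(\BA^n),
\]
the open subscheme parametrising subschemes with invertible dualising sheaf. For $n$ large it is reducible as soon as $d\geq14$, see \cite{CJN}, and it can be non-reduced \cite{Oszer}. The proof of \eqref{eq:all} degenerates every algebra to a square-zero extension. This is not Gorenstein when $d\geq3$, so the argument leaves open the topology of the Gorenstein locus.

We determine that topology in a range growing linearly with $d$. Write $\ku$ and $\ko$ for connective complex and real K-theory, and $BU\langle m\rangle$ for the $(m-1)$-connected cover of $BU$.

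\begin{thm}[Theorem \ref{thm:main}]\label{A}\leavevmode
\begin{enumerate}
\item For every $d\geq1$ there is a $d$-connected map
\[
\Hilb_d^{\Gor}(\BA^\infty)\longrightarrow BU\times\prod_{j\geq1}BU\langle4j\rangle .
\]
Thus, for $0<i<d$, the group $\pi_i\Hilb_d^{\Gor}(\BA^\infty)$ is $\BZ^{\lfloor i/4\rfloor+1}$ if $i$ is even and $0$ if $i$ is odd.
\item Let $d\geq3$, and let $X$ be a connected smooth quasiprojective variety of dimension $n\geq d-2$. Put $m=\min(d,2n-2d+5)$. There is a homologically $m$-connected map
\[
\Hilb_d^{\Gor}(X)\longrightarrow\prod_{j\geq0}\Omega^\infty_0\bigl(X(\BC)_+\wedge\Sigma^{4j}\ku\bigr).
\]
It is $m$-connected if $X$ is simply connected.
\end{enumerate}
\end{thm}

The closest earlier work is that of Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY} on \emph{oriented} Gorenstein algebras. These are pairs $(A,\varphi)$ in which $\varphi\colon A\to\BC$ generates the dualising module. They prove that in the limit $d\to\infty$ such pairs model hermitian K-theory. For finite $d$, they identify the locus $\varphi(1)=0$, up to $\BA^1$-homotopy, with the stack of symmetric forms of rank $d-2$, and they show that this fails for the stack of all oriented algebras. Their results are motivic, whereas ours concern the complex topology. For unoriented algebras of degree at most $5$ there are explicit parametrisations \cite{CE,Cas}. To our knowledge the limit was not known in the unoriented case, and homological stability was not known in either case.

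We begin with the oriented problem in finite degree. Let $\Hilb_d^{\Gor,\mathrm{or}}(\BA^n)$ parametrise Gorenstein subschemes together with an orientation. The form $\varphi(xy)$ makes its tautological bundle orthogonal.

\begin{thm}[Theorem \ref{thm:oriented}]\label{B}
For $d\geq1$ the classifying map $\Hilb_d^{\Gor,\mathrm{or}}(\BA^\infty)\to BO(d)$ is homologically $d$-connected. For $d\geq2$, the Pontryagin classes give a ring isomorphism
\[
\HH^*(\Hilb_d^{\Gor,\mathrm{or}}(\BA^\infty),\BQ)\cong\BQ[p_1,\ldots,p_{\lfloor d/2\rfloor-1}].
\]
\end{thm}

The tool behind Theorem \ref{B} is a partial compactification of the stack $\Frob_d$ of oriented algebras, in which $\varphi$ may vanish at reduced points. The additive group acts on it freely by $\varphi\mapsto\varphi+c\tr$, and its boundary strata are governed by algebras of lower degree. It follows that the cohomology of $\Frob_d$ relative to the locus $\varphi(1)=0$ depends only on the \emph{\'etale} algebras, where it becomes a computation with a hyperplane arrangement. The singularities of the moduli space play no role.

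The orientations of a given algebra form a torus, up to homotopy, whose rank drops when points collide. Forgetting the orientation is therefore not a fibration. It becomes manageable when all degrees are treated at once, using the product of algebras.

\begin{thm}[Theorem \ref{thm:quotient}]\label{C}
The space $\coprod_d\Hilb_d^{\Gor}(\BA^\infty)$ is the homotopy quotient, formed in the $\infty$-category of $E_\infty$-spaces, of $\coprod_d\Hilb_d^{\Gor,\mathrm{or}}(\BA^\infty)$ by the circle which rescales the orientation.
\end{thm}

Theorem \ref{A} is deduced in three steps. We show that stability of slope one is inherited by such quotients. Since group completion commutes with colimits, the limit is then the infinite loop space of a spectrum $\ko_{hS^1}$. Wood's theorem splits this spectrum into shifts of $\ku$.

In particular we find all stable rational characteristic classes of Gorenstein covers. Let $\pi$ be the universal family and $\omega_\pi$ its dualising sheaf, and set $\kappa_{k,m}=\ch_k(\pi_*\omega_\pi^{-m})$, a class of degree $2k$.

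\begin{cor}[Corollary \ref{cor:kappa}]\label{D}
The ring homomorphism
\[
\BQ\bigl[\kappa_{k,m}\bigm| k\geq1,\ 0\leq m\leq k/2\bigr]\longrightarrow\HH^*(\Hilb_d^{\Gor}(\BA^\infty),\BQ)
\]
is bijective in degrees less than $d$ and injective in degree $d$.
\end{cor}

The last section goes beyond the stable range. Define the \emph{weight series}
\[
\mathsf w_d(q)=\sum_{i,k}(-1)^i\dim\mathrm{gr}^W_{2k}\HH^i(\Hilb_d^{\Gor}(\BA^\infty),\BQ)\,q^k .
\]
Let $\Exp\bigl(\sum_{d\geq1,k\geq0}a_{d,k}q^kt^d\bigr)=\prod_{d,k}(1-q^kt^d)^{-a_{d,k}}$ be the plethystic exponential, and let $\Log$ be its inverse.

\begin{thm}[Theorem \ref{thm:weights}]\label{E}
For every $d$, the cohomology of $\Hilb_d^{\Gor}(\BA^\infty)$ has only Hodge types $(k,k)$, each with finite total multiplicity, and
\[
\sum_{d\geq0}\mathsf w_d(q)t^d=\Exp\left(\frac1{1-q}\Log\Bigl(1+(1-q)t+\frac{t^2}{1-t}\prod_{k\geq1}\frac1{1-q^{2k}t^2}\Bigr)\right).
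\]
\end{thm}

\begin{conventions}
Schemes are separated and of finite type over $\BC$, and carry the analytic topology in topological statements. Colimits and tensor products of spaces, spectra and complexes are derived. A map is \emph{$m$-connected} if its homotopy fibres are $(m-1)$-connected. It is \emph{homologically $m$-connected} if its relative integral homology vanishes in degrees at most $m$. We write $T=\BG_m$, and $\FS_d$ is the symmetric group.
\end{conventions}

\section{Gorenstein loci and stacks of algebras}

\subsection{Three stacks}
A finite commutative $\BC$-algebra $A$ is \emph{Gorenstein} if $\omega_A=\Hom_\BC(A,\BC)$ is an invertible $A$-module, or equivalently if each local factor of $A$ has a one-dimensional socle. An \emph{orientation} is a generator $\varphi$ of $\omega_A$. A functional $\varphi$ on a Gorenstein algebra is an orientation exactly when the form $b_\varphi(x,y)=\varphi(xy)$ is non-degenerate, and exactly when $\varphi$ is non-zero on the socle of each local factor.

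Let $\Gor_d$, $\Frob_d$ and $\Bil_d$ be the stacks of Gorenstein algebras, oriented Gorenstein algebras, and non-degenerate symmetric forms of rank $d$. We omit the index for the disjoint union over $d\geq0$. There are morphisms
\[
\Gor\longleftarrow\Frob\xrightarrow{\ \beta\ }\Bil,\qquad \beta(A,\varphi)=(A,b_\varphi).
\]
Let $\CM$ be $\Gor$ or $\Frob$. Then $\CM_d=[S_d/\GL_d]$, where $S_d$ is the scheme of structures of the given kind on $\BC^d$. For a smooth quasiprojective $Y$, let $\CM_d(Y)$ be the stack of objects of $\CM_d$ equipped with a morphism $\Spec A\to Y$. It equals $[S_d(Y)/\GL_d]$, where the scheme $S_d(Y)$ is a Weil restriction, smooth over $S_d$.

We view stacks as objects of the $\infty$-category $\Shv$ of \'etale sheaves of spaces on schemes. By \cite{DI}, the functor $Y\mapsto Y(\BC)$ extends to a \emph{realisation} functor $|\cdot|$ from $\Shv$ to spaces, which preserves colimits and finite products. It takes a quotient stack to its Borel construction; for instance $|\Bil_d|\simeq BO(d)$. The (co)homology of a stack means that of its realisation. For the stacks $\CM_d(Y)$ it is finitely generated in each degree.

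\subsection{Comparison with the Hilbert scheme}
We shall use the following case of \cite[Thm.~A.3.1]{HA}.

\begin{lemma}\label{lem:cover}
Let $p\mapsto U_p$ be an order-preserving map from a poset to the open subsets of a topological space $U$. If for each $x\in U$ the poset $\{p\mid x\in U_p\}$ is non-empty and downward directed, then $\colim_pU_p\simeq U$.
\end{lemma}

\begin{lemma}\label{lem:codim}
Let $E\to S$ be a smooth morphism of schemes, and let $W\subset E$ be a closed subset of codimension at least $c\geq1$ in each fibre. Then $E\setminus W\to E$ is $(2c-1)$-connected. If the data are $\GL_d$-equivariant, the same holds for the quotient stacks.
\end{lemma}

\begin{proof}
The space $E$ has a basis of open sets $V$ isomorphic over $S$ to the product of an open set $S'\subset S$ with a ball. The projection $V\setminus W\to S'$ is the restriction of a fibration to an open subset, hence a Serre microfibration. Its fibres are $(2c-2)$-connected by general position. A Serre microfibration with $(2c-2)$-connected fibres is $(2c-1)$-connected \cite[Prop.~2.6]{GRW}, so $V\setminus W\to V$ is $(2c-1)$-connected. By Lemma \ref{lem:cover}, the map $E\setminus W\to E$ is the colimit of these maps. Colimits, including homotopy orbits, preserve the connectivity of maps.
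\end{proof}

The next statement is the Gorenstein counterpart of a comparison made in \cite{HJNTY}.

\begin{prop}\label{prop:hilb}
Let $d\geq3$ and let $X$ be a smooth quasiprojective variety of dimension $n\geq d-2$. The open immersion $\Hilb_d^{\Gor}(X)\subset\Gor_d(X)$ is $(2n-2d+5)$-connected. Moreover, for all $d$,
\[
\Hilb_d^{\Gor}(\BA^\infty)\simeq|\Gor_d|,\qquad\Hilb_d^{\Gor,\mathrm{or}}(\BA^\infty)\simeq|\Frob_d|.
\]
\end{prop}

\begin{proof}
Let $A$ be Gorenstein of degree $d\geq3$, with local factors $(A_i,\Fm_i)$, and set $e_i=\dim\Fm_i/\Fm_i^2$. If $\dim A_i\geq3$ then $\Fm_i^2\neq0$, since the socle is a line. Hence $e_i\leq d-2$ for all $i$.

In local coordinates, a morphism $\Spec A_i\to X$ consists of a point $x_i\in X$ and $n$ elements of $\Fm_i$. The morphism $\Spec A\to X$ is a closed immersion unless two of the $x_i$ coincide, or for some $i$ the $n$ elements fail to span $\Fm_i/\Fm_i^2$. These conditions have codimension at least $n$ and $n-e_i+1$ respectively. So Lemma \ref{lem:codim} applies to $S_d(X)\to S_d$ with $c=n-d+3$, with or without orientations. For $d\leq2$ it applies with $c=n$. As $S_d(\BA^n)$ is a vector bundle over $S_d$, the last assertion follows on letting $n\to\infty$.
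\end{proof}

\section{Oriented stabilisation}

Throughout this section $\Bbbk$ is an arbitrary field of coefficients.

\subsection{The isotropic locus}
Let $\Frob_d^0\subset\Frob_d$ be the closed substack defined by $\varphi(1)=0$. The following lemma is due, in a stronger motivic form, to \cite{HJNY}. We include a short proof.

\begin{lemma}\label{lem:isotropic}
For $d\geq2$ there is an equivalence $|\Frob_d^0|\simeq BO(d-2)$ which identifies $\beta$ with the standard map $BO(d-2)\to BO(d)$.
\end{lemma}

\begin{proof}
On $\Frob_d^0$ the unit is a non-zero isotropic vector for $b_\varphi$. Fix a non-degenerate quadratic space $(V,b)$ of dimension $d$ and write $V=\BC e\oplus V'\oplus\BC f$, where $e,f$ is a hyperbolic pair with orthogonal complement $V'$. By Witt's theorem $\Frob_d^0=[N/P]$. Here $P\cong O(V')\ltimes V'$ is the stabiliser of $e$, and $N$ is the scheme of symmetric trilinear forms $c$ on $V$ such that $c(e,x,y)=b(x,y)$ and the product defined by $b(xy,z)=c(x,y,z)$ is associative.

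For $t\neq0$, let $g_t$ act on the three summands of $V$ by $1,t,t^2$. It multiplies $b$ by $t^2$. Hence
\[
c_t(x,y,z)=t^{-2}c(g_tx,g_ty,g_tz)
\]
lies in $N$ whenever $c$ does; it corresponds to the product $g_t^{-1}(g_tx\cdot g_ty)$. The components of $c_t$ involving $e$ are prescribed by $b$, and all other components are divisible by $t$. Letting $t\to0$ contracts $N$ to a point. Therefore $|\Frob_d^0|\simeq BP\simeq BO(d-2)$.
\end{proof}

\subsection{A partial compactification}
Let $A$ be Gorenstein of degree $d\geq1$, with trace $\tr\in\omega_A$. The socle of a non-reduced local factor consists of nilpotents, so $\tr$ vanishes on it. On the idempotent of a reduced local factor, $\tr$ takes the value $1$. Thus $\varphi\in\omega_A$ restricts to an orientation of every non-reduced local factor if and only if $\varphi+c\tr$ is an orientation for some $c\in\BC$.

\begin{definition}
We denote by $\CW_d$ the stack of pairs $(A,\varphi)$ with this property, and by $\CW_d^0$ the closed substack where $\varphi(1)=0$.
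\end{definition}

By the second description, $\CW_d$ is open in the vector bundle over $\Gor_d$ with fibres $\omega_A$, and $\BG_a$ acts on it by $\varphi\mapsto\varphi+c\tr$. Since $\tr(1)=d$, the action gives an isomorphism of pairs
\begin{equation}\label{eq:product}
(\CW_d,\CW_d^0)\cong\CW_d^0\times(\BA^1,0).
\end{equation}

The \'etale algebras form an open substack $[T^d/\FS_d]\subset\Frob_d$, whose coordinates $w_1,\ldots,w_d$ are the values of $\varphi$ on the primitive idempotents. It meets $\Frob_d^0$ in $[L_d/\FS_d]$, where
\[
L_d=\{w\in T^d\mid w_1+\cdots+w_d=0\}.
\]

\begin{prop}\label{prop:etale}
For $d\geq1$, restriction to the \'etale locus is an isomorphism
\[
\HH^*(\Frob_d,\Frob_d^0;\Bbbk)\xrightarrow{\ \sim\ }\HH^*_{\FS_d}(T^d,L_d;\Bbbk).
\]
\end{prop}

\begin{proof}
Let $\CK$ be the extension by zero to $\CW_d$ of the constant sheaf $\Bbbk$ on $\{\varphi(1)\neq0\}$. Then $\HH^*(U,\CK)=\HH^*(U,U\cap\CW_d^0;\Bbbk)$ for each open substack $U$. We argue by induction on $d$.

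For $(A,\varphi)\in\CW_d$, the corank of $b_\varphi$ is the number of reduced local factors on which $\varphi$ vanishes. Let $U_j$ be the open substack where the corank is at most $j$, and put $Z_j=U_j\setminus U_{j-1}$. Thus $U_0=\Frob_d$ and $U_d=\CW_d$. There are long exact sequences
\begin{equation}\label{eq:les}
\cdots\to\HH^i_{Z_j}(U_j,\CK)\to\HH^i(U_j,\CK)\to\HH^i(U_{j-1},\CK)\to\cdots,
\end{equation}
which map to the corresponding sequences for the \'etale loci. We claim that this map is an isomorphism on $\HH^*_{Z_j}(U_j,\CK)$ for $1\leq j\leq d$.

For $j=d$ this is excision, since $Z_d$ lies in the \'etale locus. For $1\leq j<d$, consider
\[
\mu\colon\CW_{d-j}\times[\BA^j/\FS_j]\longrightarrow\CW_d,\qquad\bigl((A',\varphi'),w\bigr)\longmapsto(A'\times\BC^j,\varphi'\oplus w).
\]
Its source classifies objects $(A,\varphi)$ of $\CW_d$ together with an idempotent $\varepsilon$ such that $\varepsilon A$ is \'etale of degree $j$. The scheme of idempotents of a finite locally free algebra is \'etale over the base, and the condition on $\varepsilon A$ is open. So $\mu$ is representable and \'etale. Let $\nu$ be the composite of $\mu$ with the automorphism of its source which replaces $\varphi'$ by
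\[
\varphi''=\varphi'-\frac{w_1+\cdots+w_j}{d-j}\,\tr_{A'} ,
\]
and let $\Omega$ be the open substack on which both $\varphi'$ and $\varphi''$ are orientations. It is a neighbourhood of
\[
Z'=\Frob_{d-j}\times[0/\FS_j]\subset\Frob_{d-j}\times[\BA^j/\FS_j].
\]
The \'etale morphism $\nu\colon\Omega\to U_j$ has three properties.
\begin{itemize}
\item We have $\nu^{-1}(Z_j)=Z'$, and $Z'\to Z_j$ is an isomorphism on reduced stacks. Indeed, over $Z_j$ the idempotent $\varepsilon$ must cut out the $j$ factors on which $\varphi$ vanishes.
\item The function $\varphi(1)$ pulls back to $\varphi''(1)+\sum_i w_i=\varphi'(1)$. So $\nu^*\CK$ is the pullback of the sheaf $\CK$ on $\Frob_{d-j}$.
\item The \'etale locus pulls back to the locus where $A'$ is \'etale.
\end{itemize}
\'Etale excision, the Thom isomorphism and the K\"unneth formula now give
\[
\HH^*_{Z_j}(U_j,\CK)\cong\HH^*(\Frob_{d-j},\CK)\otimes\HH^{*-2j}(B\FS_j,\Bbbk),
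\]
compatibly with restriction to the \'etale loci. The claim follows from the inductive hypothesis.

By \eqref{eq:product} we have $\HH^*(U_d,\CK)=0$. The same holds for the \'etale locus of $U_d$, which is $\BG_a$-invariant. Applying the five lemma to \eqref{eq:les} for $j=d,d-1,\ldots,1$, we find that restriction is an isomorphism on $\HH^*(U_0,\CK)$.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $d\geq2$. The group $\HH^i(\Frob_d,\Frob_d^0;\Bbbk)$ vanishes for $i<d-1$. For $i=d-1$ it has dimension $1$ in characteristic $2$ and vanishes otherwise. For $\Bbbk=\BQ$ it vanishes for all $i$.
\end{corollary}

\begin{proof}
Divide $(T^d,L_d)$ by the diagonal action of $T$, obtaining a pair $(T',L')$. Here $T'$ is a torus of dimension $d-1$, and $L'$ is the complement of $d$ hyperplanes in general position in $\BP^{d-2}$. By Hattori's theorem \cite{Hat}, the restriction $\HH^i(T')\to\HH^i(L')$ is bijective for $i\leq d-2$, and $\HH^i(L')=0$ for $i>d-2$. So the only cohomology of $(T',L')$ is $\HH^{d-1}(T')$, which is the sign representation of $\FS_d$. By the Leray spectral sequence, $\HH^i(T^d,L_d;\Bbbk)$ is the sign representation for $i=d-1,d$, and zero otherwise. The assertions follow from Proposition \ref{prop:etale} and the spectral sequence
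\[
\HH^a(\FS_d,\HH^i(T^d,L_d;\Bbbk))\Longrightarrow\HH^{a+i}_{\FS_d}(T^d,L_d;\Bbbk).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Let $\sigma\colon\Frob_{d-1}\to\Frob_d$ be the product with $(\BC,\mathrm{id})$. In view of Proposition \ref{prop:hilb}, the following contains Theorem \ref{B}.

\begin{theorem}\label{thm:oriented}
Let $d\geq1$.
\begin{enumerate}
\item If $d\geq2$, then $\HH^*(\Frob_d,\BQ)=\BQ[p_1,\ldots,p_{\lfloor d/2\rfloor-1}]$.
\item The map $\beta\colon|\Frob_d|\to BO(d)$ is homologically $d$-connected.
\item The relative homology $\HH_i(\Frob_d,\Frob_{d-1};\BZ)$ of $\sigma$ is zero for $i<d$ and non-zero for $i=d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:isotropic} and Corollary \ref{cor:relative}.

For $d=1$, the map $\beta\colon T\to BO(1)$ classifies the double cover $\sqrt w$. It is surjective on $\pi_1$, which gives (2). Let $d\geq2$. By finite generation it suffices to show that $\HH^i(BO(d),\Frob_d;\Bbbk)=0$ for $i\leq d$ and all $\Bbbk$. By the exact sequence of a triple, we must show that
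\[
\rho^i\colon\HH^i(BO(d),\Frob_d^0;\Bbbk)\longrightarrow\HH^i(\Frob_d,\Frob_d^0;\Bbbk)
\]
is injective for $i\leq d$ and surjective for $i\leq d-1$. By Lemma \ref{lem:isotropic}, the source is the kernel of the surjection $\HH^*(BO(d),\Bbbk)\to\HH^*(BO(d-2),\Bbbk)$.

In characteristic different from $2$, this kernel is generated by $p_{\lfloor d/2\rfloor}$, whose degree exceeds $d$. The target of $\rho^i$ vanishes for $i\leq d-1$ by Corollary \ref{cor:relative}, so we are done.

In characteristic $2$ the kernel is generated by the Stiefel--Whitney classes $\mathrm w_{d-1},\mathrm w_d$. In degrees at most $d$ it has the basis $\mathrm w_{d-1}$, $\mathrm w_1\mathrm w_{d-1}$, $\mathrm w_d$. By Corollary \ref{cor:relative}, it is enough to show that these three classes are linearly independent in $\HH^*(\Frob_d,\BF_2)$. We test them on two families of \'etale algebras.

On $T^d$ the total Stiefel--Whitney class is $\prod_i(1+\tau_i)$, where the $\tau_i$ are the standard generators and $\tau_i^2=0$. Hence $\mathrm w_{d-1}\neq0$ and $\mathrm w_d\neq0$ there. The second family lies over $T^{d-2}\times B\FS_2$ and is given by $w_{d-1}=w_d=1$. Its total class is $(1+u)\prod_{i\leq d-2}(1+\tau_i)$, where $u$ generates $\HH^1(B\FS_2,\BF_2)$. On this family
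\[
\mathrm w_d=0,\qquad\mathrm w_1\mathrm w_{d-1}=\tau_1\cdots\tau_{d-2}\,u^2\neq0 .
\]
The independence follows, and (2) is proved.

The composite $|\Frob_{d-1}|\to BO(d-1)\to BO(d)$ is homologically $(d-1)$-connected, and it equals $\beta\circ\sigma$. Together with (2), the exact sequence of a triple gives the vanishing in (3). Finally, $\mathrm w_d$ is non-zero on $\Frob_d$ and $\sigma^*\mathrm w_d=0$. So $\HH^d(\Frob_d,\Frob_{d-1};\BF_2)\neq0$, and the non-vanishing follows by universal coefficients.
\end{proof}

\section{Homological stabilisation}

\subsection{Commutative monoids}
A \emph{monoid}, in spaces or in $\Shv$, will mean a commutative monoid in the $\infty$-categorical sense. Finite coproducts of monoids agree with finite products, and geometric realisations of simplicial monoids are computed on underlying objects. For an object $Y$ and a monoid $M$, the monoid $Y\otimes M$ is defined by
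\[
\mathrm{Map}(Y\otimes M,M')=\mathrm{Map}(M,M'^{\,Y}).
\]
If a group object $G$ acts on $M$, the homotopy quotient in monoids is the colimit of the bar construction,
\[
M_{hG}=\colim_{[k]\in\Delta^{\mathrm{op}}}G^k\otimes M .
\]
Realisation commutes with both constructions, because it preserves colimits and finite products.

Every monoid in spaces is a geometric realisation of free monoids. For the free monoid $M$ on a space $J$ we have
\begin{equation}\label{eq:free}
Y\otimes M=\coprod_{j\geq0}(Y^j\times J^j)_{h\FS_j},
\end{equation}
with ordinary homotopy orbits on the right. It follows that, for any monoid $M$ in spaces, the functor $Y\mapsto Y\otimes M$ preserves $m$-connected maps.

Products of algebras and orthogonal sums make $\Gor(Y)$, $\Frob(Y)$ and $\Bil$ into monoids in $\Shv$. Constant morphisms to $Y$ form a $Y$-family of monoid maps $\CM\to\CM(Y)$. This is the same as a map
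\[
\alpha_Y\colon Y\otimes\CM\longrightarrow\CM(Y).
\]
We analyse it by the local-to-global method of factorisation homology \cite{AF,HA}. The resulting picture of labelled configurations goes back to Segal \cite{Seg}; its relevance to Hilbert schemes is pointed out in \cite{HJNTY}.

\begin{prop}\label{prop:tensor}
Let $\CM$ be $\Gor$ or $\Frob$, and let $Y$ be smooth and quasiprojective. Then $|\alpha_Y|$ is an equivalence.
\end{prop}

\begin{proof}
For $U\subset Y(\BC)$ open, let $S_d(U)\subset S_d(Y)(\BC)$ be the locus where $\Spec A$ maps into $U$. It is $\GL_d$-invariant, and it is open because the universal family is finite. The analytic stack $\CM(U)=\coprod_d[S_d(U)/\GL_d]$ is a monoid. Repeating the definition of $\alpha$ on the site of complex analytic spaces, we obtain maps
\[
\alpha_U\colon U\otimes|\CM|\longrightarrow|\CM(U)|
\]
which are natural in $U$ and recover $|\alpha_Y|$ for $U=Y(\BC)$.

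Suppose that $U$ is biholomorphic to the unit ball in $\BC^m$. A map $\Spec A\to U$ is then an element of $A^m$ whose values at the closed points lie in the ball. Multiplication by $t\in[0,1]$ retracts $S_d(U)$ equivariantly onto $S_d$, so $\alpha_U$ is an equivalence. Both sides turn finite disjoint unions into coproducts of monoids. Hence $\alpha_U$ is an equivalence for all $U$ in the poset $\mathcal D$ of finite disjoint unions of such balls.

It remains to see that, for each side, the underlying space of the value at $Y(\BC)$ is the colimit over $\mathcal D$. The members of $\mathcal D$ containing a given finite subset of $Y(\BC)$ form a non-empty downward directed poset. Lemma \ref{lem:cover} therefore gives
\[
\colim_{U\in\mathcal D}S_d(U)\simeq S_d(Y)(\BC),\qquad\colim_{U\in\mathcal D}U^j\simeq Y(\BC)^j .
\]
The first equivalence settles the target, after taking homotopy orbits. By \eqref{eq:free}, the second shows that $\colim_{\mathcal D}U\otimes M\simeq Y(\BC)\otimes M$ as spaces when $M$ is free. This extends to all $M$ by geometric realisation, which settles the source.
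\end{proof}

\subsection{Forgetting the orientation}
The group $T$ acts on the monoid $\Frob$ by rescaling $\varphi$, and the morphism $\Frob\to\Gor$ is invariant. The case $X=\Spec\BC$ of the next result is Theorem \ref{C}.

\begin{theorem}\label{thm:quotient}
The map $\Frob_{hT}\to\Gor$ becomes an equivalence after realisation. For every smooth quasiprojective $X$ there is an equivalence of monoids, compatible with the degree,
\[
|\Gor(X)|\simeq X(\BC)\otimes\bigl(|\Frob|_{hS^1}\bigr).
\]
\end{theorem}

\begin{proof}
A finite algebra over a local ring is semilocal, so a family of Gorenstein algebras is Zariski locally orientable. Thus $\Frob\to\Gor$ is an epimorphism of sheaves, and $\Gor$ is the colimit of its \v Cech nerve, both as a sheaf and as a monoid.

Two orientations of $A$ differ by a unique unit, that is, by a morphism $\Spec A\to T$. So the $k$th term of the \v Cech nerve is $\Frob(T^k)$, via
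\[
(A,\varphi,u_1,\ldots,u_k)\longmapsto(A;\ \varphi,\ u_1\varphi,\ \ldots,\ u_1\cdots u_k\varphi).
\]
The bar construction $T^\bullet\otimes\Frob$ is augmented over $\Gor$, so it maps canonically to the \v Cech nerve of its augmentation. In simplicial degree $k$ this map is given by the displayed formula with the $u_i$ constant, and hence it is $\alpha_{T^k}$. By Proposition \ref{prop:tensor} it is a levelwise equivalence after realisation. This proves the first assertion. The second follows by applying Proposition \ref{prop:tensor} to $\Gor$ and $X$.
\end{proof}

\subsection{A vanishing line}
We now transport Theorem \ref{thm:oriented}(3) along Theorem \ref{thm:quotient}. The principle that stability is controlled by bar constructions is taken from \cite{GKRW}; we prove the statement that we need.

Call a graded complex of abelian groups $N=\bigoplus_{d\geq0}N_d$ \emph{steep} if $\HH_i(N_d)=0$ for $i<d$. Steep complexes are closed under colimits, extensions and tensor products. Let $\mathcal A$ be the $\infty$-category of non-negatively graded $E_\infty$-algebras $R$ over $\BZ$ with $R_0=\BZ$. It has $\BZ$ as zero object. Its finite coproducts are tensor products, and its sifted colimits are computed on complexes. So steep algebras are closed under all colimits in $\mathcal A$. For $\sigma\in\HH_0(R_1)$ and a graded $R$-module $N$, let $N/\sigma$ be the cofibre of multiplication by $\sigma$.

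\begin{lemma}\label{lem:steep}
Let $R\in\mathcal A$ and $\sigma\in\HH_0(R_1)$, and suppose that $R/\sigma$ is steep. Then $(Y\otimes R)/\sigma$ is steep for every pointed connected space $Y$, and $R_{hS^1}/\sigma$ is steep for every circle action on $R$. Here $Y\otimes R$ and $R_{hS^1}$ are formed in $\mathcal A$.
\end{lemma}

\begin{proof}
Filter the $R$-module $R/\sigma$ by its truncations $(R/\sigma)_{\geq e}$ with respect to the grading. The algebra $R$ acts on each quotient $(R/\sigma)_e$ through $\BZ$. For a non-negatively graded module $N$, we obtain a filtration of $N/\sigma=(R/\sigma)\otimes_RN$, finite in each grading, with quotients
\begin{equation}\label{eq:pieces}
(R/\sigma)_e\otimes_\BZ(\BZ\otimes_RN),\qquad e\geq0 .
\end{equation}
In particular, $N/\sigma$ is steep whenever $\BZ\otimes_RN$ is.

We first show that $B=\BZ\otimes_R\BZ$ is steep. Take $N=\BZ$. The complex $\BZ/\sigma$ has homology only for $(d,i)=(0,0),(1,1)$, so it is steep. By \eqref{eq:pieces}, $B_d$ is the cofibre of a map to $(\BZ/\sigma)_d$ from an iterated extension of the complexes $(R/\sigma)_e\otimes B_{d-e}$ with $e\geq1$. By induction on $d$, it has no homology in degrees below $d$.

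Now put $Y\wedge R=\BZ\otimes_R(Y\otimes R)$, the cofibre in $\mathcal A$ of the map $R\to Y\otimes R$ given by the base point. The functor $Y\mapsto Y\wedge R$ preserves colimits of pointed spaces, and $S^1\wedge R=B$. Pointed connected spaces are generated by $S^1$ under colimits. Thus $Y\wedge R$ is steep for connected $Y$, and hence so is $(Y\otimes R)/\sigma$. Likewise
\[
\BZ\otimes_RR_{hS^1}\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}(S^1)^k\wedge R
\]
is steep, since the tori $(S^1)^k$ are connected. Hence $R_{hS^1}/\sigma$ is steep.
\end{proof}

\begin{theorem}\label{thm:stability}
Let $X$ be a connected smooth quasiprojective variety, and let $\Gor_{d-1}(X)\to\Gor_d(X)$ add a reduced point lying over a fixed point of $X$. Then
\[
\HH_i(\Gor_d(X),\Gor_{d-1}(X);\BZ)=0\qquad\text{for }i<d .
\]
In particular each $\Gor_d(X)$ is connected.
\end{theorem}

\begin{proof}
Integral chains form a colimit-preserving symmetric monoidal functor from graded spaces to graded complexes. They therefore carry colimits of graded monoids to colimits of algebras. Let $R=\bigoplus_dC_*(\Frob_d,\BZ)$, and let $\sigma$ be the class of $(\BC,\mathrm{id})$. Theorem \ref{thm:oriented}(3) says that $R/\sigma$ is steep. By Theorem \ref{thm:quotient}, the algebra of chains on $\Gor(X)$ is $X(\BC)\otimes R_{hS^1}$. Two applications of Lemma \ref{lem:steep} finish the proof.
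\end{proof}

\section{Proof of Theorem \ref{A}}

Group completion $M\mapsto M^{\mathrm{gp}}$ is a left adjoint from monoids in spaces to connective spectra. Suppose that $M=\coprod_{d\geq0}M_d$ is graded with each $M_d$ connected. The group completion theorem \cite{MS} then provides a homology equivalence
\begin{equation}\label{eq:gp}
\colim_dM_d\longrightarrow\Omega_0^\infty M^{\mathrm{gp}} .
\end{equation}

The splitting in the next proposition is a topological relative of the projective bundle formulas in hermitian K-theory, for which see \cite[\S9]{HX}.

\begin{prop}\label{prop:spectrum}
There are equivalences of spectra
\[
|\Gor|^{\mathrm{gp}}\simeq\ko_{hS^1}\simeq\bigvee_{j\geq0}\Sigma^{4j}\ku .
\]
\end{prop}

\begin{proof}
Orthogonal sum and tensor product make $|\Bil|\simeq\coprod_dBO(d)$ an $E_\infty$-semiring, whose group completion is the ring spectrum $\ko$; see \cite{GGN}. By Theorem \ref{thm:oriented}(2) and \eqref{eq:gp}, the map $|\Frob|^{\mathrm{gp}}\to\ko$ is bijective on $\pi_0$ and a homology equivalence on $\Omega_0^\infty$. It is therefore an equivalence, in agreement with \cite{HJNY}.

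This equivalence is equivariant, where $t\in T$ acts on $\Bil$ by tensoring with the rank one form $\langle t\rangle$. Theorem \ref{thm:quotient} now gives $|\Gor|^{\mathrm{gp}}\simeq\ko_{hS^1}$.

The circle acts $\ko$-linearly, through the homomorphism $S^1\to\GL_1(\ko)$ induced by $t\mapsto\langle t\rangle$. The loop $\langle t\rangle$ generates $\pi_1BO(1)$, so it represents $\eta\in\pi_1\ko$. Thus $\ko_{hS^1}$ is the colimit of a local system of $\ko$-modules on $BS^1=\BP^\infty$. Let $E_m$ be the colimit over $\BP^m$. Decomposing $\BP^1$ into two discs exhibits $E_1$ as the cofibre of $\eta\colon\Sigma\ko\to\ko$. By Wood's theorem (see \cite{BG}),
\[
E_1\simeq\ko\wedge C\eta\simeq\ku,
\]
where the finite spectrum $C\eta$ has one cell in each of the dimensions $0$ and $2$.

For $j\geq1$, the complement of a line in $\BP^{2j+1}$ retracts onto a complementary $\BP^{2j-1}$. The normal bundle $\mathcal O(1)^{\oplus2j}$ of the line has $\mathrm w_2=0$ and real rank at least $4$, so it is trivial as a real bundle. By excision, the cofibre of $E_{2j-1}\to E_{2j+1}$ is $\Sigma^{4j}E_1$. The connecting map of this cofibre sequence is $\ko$-linear, so it is determined by a map of spectra
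\[
\Sigma^{4j-1}C\eta\longrightarrow E_{2j-1}.
\]
The source has only odd cells, and by induction the target has only even homotopy groups. So the map is null, and $E_{2j+1}\simeq E_{2j-1}\vee\Sigma^{4j}\ku$ under $E_{2j-1}$. Passing to the colimit completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a connected smooth quasiprojective variety and let $d\geq1$. Group completion gives a homologically $d$-connected map
\[
\gamma_d\colon|\Gor_d(X)|\longrightarrow\prod_{j\geq0}\Omega_0^\infty\bigl(X(\BC)_+\wedge\Sigma^{4j}\ku\bigr).
\]
If $X$ is simply connected, then $\gamma_d$ is $d$-connected. Consequently Theorem \ref{A} holds.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:quotient} and Proposition \ref{prop:spectrum},
\[
|\Gor(X)|^{\mathrm{gp}}\simeq\bigvee_{j\geq0}X(\BC)_+\wedge\Sigma^{4j}\ku .
\]
The wedge is also a product, since the connectivity of the summands tends to infinity. By Theorem \ref{thm:stability}, the map $|\Gor_d(X)|\to\colim_e|\Gor_e(X)|$ is homologically $d$-connected. Composing with \eqref{eq:gp} gives $\gamma_d$ and proves the first assertion.

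If $X$ is simply connected, so is the target of $\gamma_d$. By the relative Hurewicz theorem, it suffices to show that the source is simply connected too. The map from $X(\BC)$ to a point is $2$-connected. By Proposition \ref{prop:tensor} and the observation after \eqref{eq:free}, so is $|\Gor_d(X)|\to|\Gor_d|$. We may therefore take $X$ to be a point. We may also take $d\geq2$, since $\Gor_1$ is a point.

The stack $\Frob_d^0$ is open in the vector bundle over $\Gor_d$ with fibres $\{\varphi\in\omega_A\mid\varphi(1)=0\}$. In each fibre, its complement is the locus where $\varphi$ kills the socle of some local factor. As $d\geq2$, no such socle is spanned by $1$, so the complement is a finite union of hyperplanes. By Lemmas \ref{lem:codim} and \ref{lem:isotropic}, the group $\pi_1|\Gor_d|$ is a quotient of $\pi_1BO(d-2)$, and in particular it is abelian. It thus equals $\HH_1(\Gor_d,\BZ)$, which vanishes by the first assertion.

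Theorem \ref{A} now follows from Proposition \ref{prop:hilb}. For its first part, take $X$ to be a point, and note that $\Omega^\infty\Sigma^{4j}\ku\simeq BU\langle4j\rangle$ for $j\geq1$ by Bott periodicity.
\end{proof}

\begin{corollary}\label{cor:kappa}
The homomorphism $\BQ[\kappa_{k,m}\mid k\geq1,\ 0\leq m\leq k/2]\to\HH^*(\Gor_d,\BQ)$ is bijective in degrees less than $d$ and injective in degree $d$.
\end{corollary}

\begin{proof}
Let $H=\HH^*(\Omega_0^\infty|\Gor|^{\mathrm{gp}},\BQ)$. The rational cohomology of a connected infinite loop space of finite type is freely generated by its primitive elements, and these are dual to the rational homotopy groups. By Proposition \ref{prop:spectrum}, the primitives of $H$ lie in even degrees, and those of degree $2k$ form a space of dimension $\lfloor k/2\rfloor+1$.

The assignment $A\mapsto\omega_A^{-m}$ is a map of monoids from $\Gor$ to the stack of vector bundles, so it induces a map of spectra $|\Gor|^{\mathrm{gp}}\to\ku$. The pullback of $\ch_k$ is a primitive element of $H$ which restricts to $\kappa_{k,m}$ on every $\Gor_d$. By Theorem \ref{thm:main}, it is enough to prove that these elements, for fixed $k$ and $0\leq m\leq k/2$, are linearly independent.

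For $a\geq1$, the graded algebra $\BC[x]/x^a$ defines a morphism $BT\to\Gor_a$. Its dualising module is generated in weight $-(a-1)$. Writing $\HH^*(BT,\BQ)=\BQ[h]$, we get
\[
\ch(\omega^{-m})=\sum_{i=0}^{a-1}e^{(i+m(a-1))h}=e^{(m+\frac12)(a-1)h}\,\frac{\sinh(ah/2)}{\sinh(h/2)} .
\]
Expand the last fraction as $\sum_jf_j(a)h^{2j}$, with $f_j\in\BQ[a]$. Then $\kappa_{k,m}$ pulls back to
\[
h^k\sum_{0\leq j\leq k/2}(m+\tfrac12)^{k-2j}\,P_j(a),\qquad P_j(a)=\frac{(a-1)^{k-2j}f_j(a)}{(k-2j)!} .
\]
We have $f_0=a$. For $j\geq1$ we have $f_j(1)=0$, while $f_j'(1)$ is the coefficient of $h^{2j}$ in $(h/2)\coth(h/2)$. This is $B_{2j}/(2j)!$, where $B_{2j}\neq0$ is a Bernoulli number. So $P_0,P_1,P_2,\ldots$ vanish at $a=1$ to the distinct orders $k,k-1,k-3,\ldots$, and they are linearly independent.

The square matrix $\bigl((m+\frac12)^{k-2j}\bigr)_{m,j}$ is invertible: after rescaling its rows, it is a Vandermonde matrix in the distinct numbers $(m+\frac12)^{-2}$. Hence no non-trivial combination of the $\kappa_{k,m}$ vanishes for all $a\geq1$.
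\end{proof}

\begin{remark}
The unit is a nowhere vanishing section of $\pi_*\mathcal O$, so $c_d(\pi_*\mathcal O)=0$ on $\Gor_d$. In $H$ this class is a non-zero polynomial in the $\kappa_{k,0}$. The map of Theorem \ref{A}(1) is therefore never $2d$-connected, and the stable range does grow linearly. We do not determine its exact slope. In the oriented case the range is optimal for every $d$, by Theorem \ref{thm:oriented}(3).
\end{remark}

\section{The case of fixed degree}

Theorems \ref{thm:oriented}(1) and \ref{thm:quotient} hold without restriction on the cohomological degree. Combining them yields the weight series. The mixed Hodge structure on $\HH^i(\Hilb_d^{\Gor}(\BA^\infty),\BQ)$ is that of $\HH^i(\Hilb_d^{\Gor}(\BA^n),\BQ)$ for large $n$, which is independent of $n$ by Proposition \ref{prop:hilb}. Set
\[
F=1+(1-q)t+\sum_{d\geq2}t^d\prod_{j=1}^{\lfloor d/2\rfloor-1}\frac1{1-q^{2j}}
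=1+(1-q)t+\frac{t^2}{1-t}\prod_{k\geq1}\frac1{1-q^{2k}t^2},
\]
where the second equality is Euler's identity.

\begin{theorem}\label{thm:weights}
The cohomology of $\Hilb_d^{\Gor}(\BA^\infty)$ has only Hodge types $(k,k)$, each with finite total multiplicity, and
\[
\sum_{d\geq0}\mathsf w_d(q)t^d=\Exp\Bigl(\frac{\Log F}{1-q}\Bigr).
\]
\end{theorem}

\begin{proof}
Cirici and Horel \cite{CH} lift singular chains to a symmetric monoidal $\infty$-functor from complex varieties to complexes of mixed Hodge structures, inducing Deligne's structure on homology. Composing with Deligne's splitting, we obtain a symmetric monoidal functor $\mathsf C$ from schemes to bigraded complexes of $\BC$-vector spaces, with underlying complex $C_*(Y(\BC),\BC)$. We index it so that the dual of a class of type $(k,k)$ has bidegree $(k,k)$.

Extend $\mathsf C$ to presheaves by colimits. Forgetting the bigrading preserves colimits and detects equivalences, so $\mathsf C$ inverts every map which realisation inverts. In particular it defines a colimit-preserving symmetric monoidal functor on $\Shv$. By Proposition \ref{prop:hilb}, the bigraded homology of $\mathsf C(\Gor_d)$ is dual to the cohomology in the statement.

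Let $V=\bigoplus_dV_d$ be a graded object in bigraded complexes. Call it \emph{admissible} if its homology lies in bidegrees $(k,k)$ with $k\geq0$, and is finite-dimensional for each pair $d,k$. In that case put
\[
\chi(V)=\sum_{d,i,k}(-1)^i\dim\HH_i(V_d)_{(k,k)}\,q^kt^d .
\]
We have $\Frob_1=T$. For $d\geq2$, Theorem \ref{thm:oriented}(1) shows that the rational cohomology of $\Frob_d$ is freely generated by Chern classes $c_2,c_4,\ldots,c_{2\lfloor d/2\rfloor-2}$ of an algebraic vector bundle. Hence $\mathsf C(\Frob)$ is admissible and $\chi(\mathsf C(\Frob))=F$.

Let $M$ be a graded monoid in $\Shv$ whose part of degree $0$ is a point, and let $Q(M)$ be the derived indecomposables of the algebra $\mathsf C(M)$. In characteristic zero this algebra has a minimal model $(\Sym V,\partial)$ with $V=\HH_*(Q(M))$. By induction on $d$, the complex $\mathsf C(M)$ is admissible if and only if $Q(M)$ is, and then
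\begin{equation}\label{eq:exp}
\chi(\mathsf C(M))=\Exp\chi(Q(M)).
\end{equation}
Thus $Q(\Frob)$ is admissible and $\chi(Q(\Frob))=\Log F$.

Let $\mathsf G$ be the right adjoint of $\mathsf C$. A map $Q(M)\to V$ is the same as a map of non-unital graded monoids $M_{>0}\to\mathsf G(V)$, where the target has the zero multiplication. So $Q$ preserves colimits. Since $\mathsf G(V)^Y\simeq\mathsf G(\Hom(\mathsf C(Y),V))$, we also obtain a natural equivalence
\[
Q(Y\otimes M)\simeq\mathsf C(Y)\otimes Q(M).
\]
By Theorem \ref{thm:quotient}, the algebra map $\mathsf C(\Frob_{hT})\to\mathsf C(\Gor)$ is an equivalence. Therefore
\[
Q(\Gor)\simeq\colim_{[k]\in\Delta^{\mathrm{op}}}\mathsf C(T)^{\otimes k}\otimes Q(\Frob).
\]
In the spectral sequence of this simplicial object, the $k$th normalised column is $\widetilde\HH_*(T)^{\otimes k}\otimes\HH_*(Q(\Frob))$. The reduced homology of $T$ is a line in degree $1$ and bidegree $(1,1)$. Counting the simplicial degree, the $k$th column contributes $q^k\Log F$ to $\chi$, and only finitely many columns contribute in each bidegree. So $Q(\Gor)$ is admissible, with $\chi(Q(\Gor))=\Log F/(1-q)$. The theorem follows from \eqref{eq:exp}.
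\end{proof}

\begin{remark}
One computes $\Log F=(1-q)t+qt^2+q^2t^3+\bigl(q^3+\frac{q^4}{1-q^2}\bigr)t^4+\cdots$, whence
\[
\mathsf w_2=\frac1{1-q},\qquad\mathsf w_3=\frac{1+q^2}{1-q},\qquad\mathsf w_4=\frac{1+q^2+q^3-q^5}{(1-q)(1-q^2)} .
\]
As a check, $\Gor_3$ is the stack of non-zero binary cubics, which is the complement of the zero section in a vector bundle of rank $4$ over $B\GL_2$. The Gysin sequence gives $\mathsf w_3=(1-q^4)/((1-q)(1-q^2))$, in agreement with the above.
\end{remark}

\end{document}
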